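\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\renewcommand{\t}{\mathfrak{t}}
\newcommand{\red}{/\!\!/}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent
{\LARGE\bf A Morse-Bott proof of surjectivity for\\[4pt] Hamiltonian $G$-spaces in $K$-theory}
\bigskip

{\small
\begin{quote}
\noindent{\em Abstract.}
Harada and Landweber showed that if a compact connected Lie group $G$ acts on a symplectic manifold $M$ with proper moment map $\mu$, then $K_G^*(M)$ surjects onto the $K$-theory of the symplectic quotient. We give a short proof which needs neither Kirwan's stratification nor Morse theory for degenerate functions. For a generic element $\lambda$ of a Cartan subalgebra, we show that $\|\mu-\lambda\|^2$ is an ordinary Morse-Bott function, even when $G$ is nonabelian. This function is invariant only under a maximal torus, but that is enough to prove the theorem for $G$.
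\end{quote}
}

\section{Introduction}

This article gives a new proof of the $K$-theoretic Kirwan surjectivity theorem of Harada and Landweber \cite[Theorem 3.1]{HL}, which appears below as Theorem~\ref{thm:main}. Let $G$ be a compact connected Lie group, and let $M$ be a Hamiltonian $G$-space whose moment map $\mu$ is proper and has $0$ as a regular value. The theorem says that the Kirwan map
\[
\kappa: K_G^*(M)\longrightarrow K_G^*\bigl(\mu^{-1}(0)\bigr)\cong K^*(M\red G)
\]
is onto. As in \cite{HL}, the coefficients are integral, $M$ need not be compact, and there is no condition on torsion.

The proof in \cite{HL} follows Kirwan's argument for rational cohomology \cite{Kir84}, and its difficulty lies in the function $\|\mu\|^2$. This function is degenerate, and its critical sets may be singular. One has to show that it is minimally degenerate, construct a smooth stratification from it \cite[\S\S 4, 10]{Kir84}, and compare each stratum with its critical set. The last step uses either a limiting argument or Duistermaat's theorem that the gradient flow converges \cite{Ler05,Woo05}. Holm and Karshon \cite{HK} later derived minimal degeneracy from the local normal form, and the integral surjectivity theorems of Pomerleano and Teleman \cite{PT} rest on the same stratification. For torus actions there is a simpler cohomological proof, due to Goldin \cite{Gol02} (see also \cite{BL}), which reduces by one circle at a time. That induction is not available for a nonabelian group.

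Our main tool is Proposition~\ref{prop:MB}, which removes the degeneracy at the price of some symmetry. Let $T\subset G$ be a maximal torus. For generic $\lambda\in\t$, the $T$-invariant function $\|\mu-\lambda\|^2$ is Morse-Bott. Here $\mu$ is still the moment map for all of $G$. The proof is a computation in a single tangent space, driven by the identity \eqref{eq:key}. Classical Morse-Bott theory then lets us extend $T$-equivariant classes from one sublevel set to the next. When $\lambda$ is small, one of these sublevel sets is a thin neighborhood of $\mu^{-1}(0)$. Finally, the lost symmetry costs nothing, because $K_G^*$ is a natural direct summand of $K_T^*$. All of the steps listed in the previous paragraph drop out, and the Atiyah-Bott lemma is needed only for a torus.

Several of the ingredients are familiar. Shifting the moment map is a standard device, used for example in Kirwan's proof of convexity \cite{Kir84b} and in the desingularization of symplectic quotients by Meinrenken and Sjamaar \cite{MS99}. The closest precedent we know for Proposition~\ref{prop:MB} is in Paradan's work on localization \cite{Par99,Par00}, where for torus actions a generic shift makes the critical set smooth. Deducing perfection from Euler classes is the method of Atiyah and Bott \cite{AB83}, carried over to $K$-theory in \cite{VV03,HL}. Atiyah's splitting of $K_G^*\to K_T^*$ is also used in \cite{HL}, there inside the Atiyah-Bott lemma. We have not found in the literature the nonabelian Morse-Bott property, or its use to prove surjectivity.

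In Section~\ref{sec:AB} we state the general facts that we quote, and prove the Atiyah-Bott lemma for a torus. Section~\ref{sec:shift} treats the shifted function, and Section~\ref{sec:surj} proves the theorem. No result of \cite{HL} or \cite{Kir84} is used.

\section{The Atiyah-Bott lemma for a torus}\label{sec:AB}

Throughout, $G$ is a compact connected Lie group with maximal torus $T$, and $K_G^*$ is complex equivariant $K$-theory. On noncompact spaces we use the representable theory. For a vector bundle $E$ with an invariant metric, $D(E)$ and $S(E)$ are its disc and sphere bundles. We need four standard properties of $K$-theory.

\begin{itemize}
\item[(K1)] \emph{Thom isomorphism} \cite[\S 3]{Seg68}. For a complex $T$-bundle $E$ over a compact $T$-space $C$, there is an isomorphism $K_T^*(C)\cong K_T^*(D(E),S(E))$ whose composition with restriction to the zero section is multiplication by $e(E)=\sum_p(-1)^p[\Lambda^pE]$.

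\item[(K2)] \emph{Splitting} \cite[Proposition 4.9]{Ati68}, \cite[\S 3]{Seg68}. For compact $G$-spaces $X$, the forgetful map $\rho:K_G^*(X)\to K_T^*(X)$ has a left inverse $\sigma$ which is natural in $X$.

\item[(K3)] \emph{Continuity} \cite[Proposition 2.11]{Seg68}. If $X$ is the intersection of a decreasing sequence of compact $G$-spaces $X_n$, then each class in $K_G^*(X)$ extends to some $X_n$.

\item[(K4)] \emph{Exhaustion} \cite{Mil62}. If a $G$-manifold $M$ is the union of compact invariant submanifolds with boundary $Y_n$, each in the interior of the next, then $K_G^*(M)\to\varprojlim K_G^*(Y_n)$ is onto. (This holds in any representable theory, by the homotopy extension property.)
\end{itemize}

The following lemma is the torus case of \cite[Lemma 2.3]{HL}, in a slightly different form. The leading-term argument goes back to \cite[Proposition 13.4]{AB83} and \cite[\S 4]{VV03}.

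\begin{lemma}\label{lemma:AB}
Let $\beta\in\t$, and let $E$ be a real $T$-vector bundle over a compact $T$-space $C$ which is fixed pointwise by $\exp(\R\beta)$. Suppose that the infinitesimal action $B$ of $\beta$ on the fibers of $E$ is invertible. Then the map $K_T^*(D(E),S(E))\to K_T^*(D(E))$ is injective.
\end{lemma}

\begin{proof}
The closure of $\exp(\R\beta)$ is a torus acting trivially on $C$. Hence each complex $T$-bundle over $C$ is canonically a finite sum of $T$-subbundles on which $\beta$ acts by scalars $is$, with $s\in\R$. Call $s$ the weight. The same holds over $C\times S^1$, and weights add under tensor product. So the ring $K_T^*(C)$ is graded by weight, with each class having finitely many components.

The endomorphism $B$ is skew-symmetric and commutes with $T$. Thus $J=B(-B^2)^{-1/2}$ is an invariant complex structure on $E$, and all weights of $(E,J)$ are positive. It follows that
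\[
e(E)=1+(\text{terms of positive weight}).
\]
Multiplication by $e(E)$ therefore leaves unchanged the component of lowest weight of any nonzero class, and so it is injective. The lemma now follows from (K1).
\end{proof}

\section{Shifting the moment map}\label{sec:shift}

Let $(M,\omega)$ be a Hamiltonian $G$-space with proper moment map $\mu$. We identify $\g^*$ with $\g$ by an invariant inner product, and write $\xi^\sharp$ for the vector field generated by $\xi\in\g$. Hamilton's equation and the equivariance of $\mu$ give
\begin{equation}\label{eq:moment}
\langle d\mu,\xi\rangle=\imath_{\xi^\sharp}\omega,
\qquad
d\mu(\xi^\sharp)=[\xi,\mu].
\end{equation}
For a subtorus $H\subset T$, let $p_H:\g\to\h$ be the orthogonal projection onto its Lie algebra. By the first equation, $p_H\circ\mu$ takes a constant value $c_F$ on each connected component $F$ of the fixed point set $M^H$.

\begin{definition}
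An element $\lambda\in\t$ is \emph{generic} if
\begin{itemize}
\item[(i)] the centralizer of $\lambda$ in $\g$ is $\t$, and
\item[(ii)] for every subtorus $H\subset T$ and every component $F$ of $M^H$, the one-parameter subgroup generated by $c_F-p_H(\lambda)$ is dense in $H$.
\end{itemize}
\end{definition}

Condition (i) fails only on the root hyperplanes. Condition (ii) fails only if $c_F-p_H(\lambda)$ lies in the Lie algebra of a proper subtorus $H'\subsetneq H$. There are countably many triples $(H,F,H')$, and each excludes a proper affine subspace of $\t$. Hence the generic elements are dense in $\t$.

Recall that a function is \emph{Morse-Bott} if each component $C$ of its critical set is a submanifold whose tangent spaces are the kernels of the Hessian. Given an invariant Riemannian metric, the negative eigenspaces of the Hessian form the \emph{negative bundle} over $C$.

\begin{proposition}\label{prop:MB}
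If $\lambda\in\t$ is generic, then the $T$-invariant function $f=\frac12\|\mu-\lambda\|^2$ is Morse-Bott. On each component $C$ of the critical set, $\mu-\lambda$ has a constant value $\beta\in\t$. The group $\exp(\R\beta)$ fixes $C$ pointwise, and $\beta$ acts invertibly on the fibers of the negative bundle.
\end{proposition}

\begin{proof}
Consider the vector field $V(y)=(\mu(y)-\lambda)^\sharp(y)$. By \eqref{eq:moment} we have $df=\imath_V\omega$, so the critical points of $f$ are the zeros of $V$. We also have
\begin{equation}\label{eq:key}
d\mu(V)=[\mu-\lambda,\mu]=[\mu,\lambda].
\end{equation}

Fix a critical point $x$, and set $\beta=\mu(x)-\lambda$, so that $\beta^\sharp(x)=0$. By \eqref{eq:key} and (i), both $\mu(x)$ and $\beta$ lie in $\t$. Let $H$ be the identity component of the stabilizer of $x$ in $T$, and let $F$ be the component of $M^H$ through $x$. Then $\beta\in\h$, so $\beta=c_F-p_H(\lambda)$. By (ii), the subgroup $\exp(\R\beta)$ is dense in $H$. Write
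\[
T_xM=T_xF\oplus N,
\]
where $T_xF$ is the $H$-fixed subspace and $N$ is the sum of the nontrivial irreducible summands. The infinitesimal action $B$ of $\beta$ on $T_xM$ then has kernel $T_xF$ and is invertible on $N$. The form $\omega_x$ and the Hessian $Q$ of $f$ at $x$ are $H$-invariant, so the two summands are orthogonal for both. We examine $Q$ on each summand.

\smallskip
\emph{Normal to $F$.} The derivative of $V$ at its zero $x$ is the endomorphism
\[
Lv=(d\mu_x v)^\sharp(x)+Bv
\]
of $T_xM$. Since $Q(v,w)=\omega(Lv,w)$, we have $\Ker Q=\Ker L$. Suppose that $v\in N$ and $Lv=0$, and put $\eta=d\mu_xv$. Differentiating \eqref{eq:key} at $x$ gives $[\eta,\lambda]=d\mu_x(Lv)=0$. So $\eta\in\t$ by (i), and in particular $\eta$ is fixed by $H$. But $d\mu_x$ is $H$-equivariant, so $d\mu_x(N)$ contains no nonzero fixed vector. Thus $\eta=0$, whence $Bv=Lv=0$ and $v=0$. This shows that $Q$ is nondegenerate on $N$.

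\smallskip
\emph{Along $F$.} The map $\mu$ sends $F$ into the $H$-fixed subspace $\g^H$, and $p_H\circ\mu$ is constant on $F$. Hence $\nu=\mu|_F-\mu(x)$ takes values in $W=\g^H\cap\h^\perp$. As $\beta\in\h$, we get $f|_F=\frac12\|\beta\|^2+\frac12\|\nu\|^2$, and therefore
\begin{equation}\label{eq:hessian}
Q(v,v)=\|d\nu_xv\|^2\qquad\text{for }v\in T_xF.
\end{equation}
We claim that $d\nu_x:T_xF\to W$ is onto. Let $\xi\in W$ be orthogonal to its image. The vector $\xi^\sharp(x)$ is fixed by $H$, so it lies in $T_xF$. By \eqref{eq:moment} it is also $\omega$-orthogonal to $T_xF$. Since $\omega$ is nondegenerate on $T_xF$, we find $\xi^\sharp(x)=0$, and then $[\xi,\mu(x)]=0$ by \eqref{eq:moment}. Moreover $[\xi,\beta]=0$, because $\xi\in\g^H$. Subtracting gives $[\xi,\lambda]=0$, so $\xi\in\t$ by (i). Together with $\xi^\sharp(x)=0$, this means that $\xi\in\h$. Since $\xi\in\h^\perp$, we conclude that $\xi=0$.

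\smallskip
It follows that $Z=\nu^{-1}(0)$ is a submanifold near $x$, with
\[
T_xZ=\Ker d\nu_x=\Ker Q=\Ker L.
\]
All points of $Z$ are critical, since on $Z$ we have $V=\beta^\sharp=0$. To see that there are no others nearby, let $k$ be the rank of $L$, which is the codimension of $Z$ in $M$. In a chart at $x$, choose $k$ components of $V$ with independent differentials at $x$. Near $x$, their common zero set is a submanifold of codimension $k$ which contains $Z$, and hence equals $Z$. So the critical set coincides with $Z$ near $x$.

Thus $f$ is Morse-Bott, and $\mu$ is locally constant on the critical set. The element $\beta$ is then the same at all points of a component $C$, and $\beta^\sharp$ vanishes on $C$. Finally, $Q$ is positive semidefinite on $\Ker B=T_xF$ by \eqref{eq:hessian}. So $B$ is injective on the negative space of $Q$, which it preserves.
\end{proof}

\begin{example}
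Let $G=SU(2)$ act on $\C^2$. With a suitable normalization, and with $s=\|\lambda\|$, we have
\[
\|\mu-\lambda\|^2=\bigl(|z_1|^2+|z_2|^2\bigr)^2-2s\bigl(|z_1|^2-|z_2|^2\bigr)+s^2 .
\]
For $s=0$ the origin is a degenerate critical point, and there is no central direction in which to shift. For $s>0$ the critical set consists of two nondegenerate pieces: the circle $\{|z_1|^2=s,\ z_2=0\}$ of minima, and the origin, whose negative space is the $z_1$-axis.
\end{example}

\section{Kirwan surjectivity in $K$-theory}\label{sec:surj}

When $0$ is a regular value of $\mu$, the group $G$ acts on $\mu^{-1}(0)$ with finite stabilizers, and we set $M\red G=\mu^{-1}(0)/G$. If the action is free, then $K^*(M\red G)\cong K_G^*(\mu^{-1}(0))$ by \cite[Proposition 2.1]{Seg68}. In general $K^*(M\red G)$ denotes orbifold $K$-theory, which is defined by this formula, as in \cite{HL}.

\begin{theorem}\label{thm:main}
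Let $G$ be a compact connected Lie group, and let $M$ be a Hamiltonian $G$-space with proper moment map $\mu$. Then the restriction map $K_G^*(M)\to K_G^*(\mu^{-1}(0))$ is surjective. In particular, if $0$ is a regular value of $\mu$, then the Kirwan map $\kappa:K_G^*(M)\to K^*(M\red G)$ is surjective.
\end{theorem}

We first extend classes $T$-equivariantly across the critical levels of the shifted function. For this we recall the basic theorem of equivariant Morse-Bott theory \cite[\S 4]{Was69}. Let $f\geq0$ be a proper $T$-invariant Morse-Bott function, and let $a<b$ be regular values. If there is no critical value between them, then $\{f\le b\}$ deformation retracts equivariantly onto $\{f\le a\}$. If there is exactly one, let $E_1,\dots,E_m$ be the negative bundles of the critical components at that level. Then $\{f\le b\}$ is $T$-homotopy equivalent, relative to $\{f\le a\}$, to the space obtained from $\{f\le a\}$ by attaching each $D(E_j)$ along $S(E_j)$.

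\begin{proposition}\label{prop:perfect}
Let $\lambda\in\t$ be generic, and write $X_c=\{\|\mu-\lambda\|\le c\}$. If $0<a<b$ are regular values of $\|\mu-\lambda\|$, then the restriction map $K_T^*(X_b)\to K_T^*(X_a)$ is surjective.
\end{proposition}

\begin{proof}
The function $f=\frac12\|\mu-\lambda\|^2$ is proper, and it is Morse-Bott by Proposition~\ref{prop:MB}. So its critical components are compact, and only finitely many of them meet $X_b$. They are $T$-invariant because $T$ is connected. By induction we may assume that there is exactly one critical level between $a$ and $b$. Attaching the negative disc bundles gives a commutative square
\[
\begin{CD}
K_T^*(X_b,X_a) @>>> K_T^*(X_b)\\
@V{\cong}VV @VVV\\
\bigoplus_j K_T^*\bigl(D(E_j),S(E_j)\bigr) @>>> \bigoplus_j K_T^*\bigl(D(E_j)\bigr)
\end{CD}
\]
whose left arrow is an isomorphism by excision. The bottom arrow is injective by Proposition~\ref{prop:MB} and Lemma~\ref{lemma:AB}. Hence the top arrow is injective in every degree. The connecting maps in the long exact sequence of $(X_b,X_a)$ therefore vanish, and restriction is onto.
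\end{proof}

It remains to pass from $T$ back to $G$, and from $\lambda$ back to $0$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $r\ge0$, consider the compact $G$-space $M_r=\{\|\mu\|\le r\}$, so that $M_0=\mu^{-1}(0)$. We claim that
\begin{equation}\label{eq:claim}
K_G^*(M_R)\longrightarrow K_G^*(M_r)\quad\text{is surjective whenever }0\le r<R .
\end{equation}
Let $u\in K_G^*(M_r)$. By (K3), it extends to a class $u'\in K_G^*(M_{r+3\epsilon})$ for some $\epsilon>0$. Choose a generic $\lambda\in\t$ with $\|\lambda\|<\epsilon$. Then choose regular values $a<b$ of $\|\mu-\lambda\|$ with $r+\epsilon<a<r+2\epsilon$ and $b>R+\epsilon$. By the triangle inequality,
\[
M_r\subset X_a\subset M_{r+3\epsilon},\qquad M_R\subset X_b .
\]
Restrict $\rho(u')$ to $X_a$, extend it to $X_b$ by Proposition~\ref{prop:perfect}, and restrict the result to $M_R$. This produces a class $w\in K_T^*(M_R)$ with $w|_{M_r}=\rho(u)$. By (K2), the class $\sigma(w)\in K_G^*(M_R)$ satisfies
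\[
\sigma(w)|_{M_r}=\sigma\bigl(w|_{M_r}\bigr)=\sigma\rho(u)=u,
\]
which proves \eqref{eq:claim}.

If $M$ is compact, then $M=M_R$ for large $R$ and we are done. In general, use Sard's theorem to choose regular values $0<r_1<r_2<\cdots$ of $\|\mu\|$ tending to infinity. By \eqref{eq:claim}, a class on $M_0$ extends successively to $M_{r_1},M_{r_2},\dots$. This gives an element of $\varprojlim K_G^*(M_{r_n})$, which by (K4) comes from a class in $K_G^*(M)$.
\end{proof}

\begin{remark}
Regularity of the value $0$ is used only to interpret $K_G^*(\mu^{-1}(0))$ as the $K$-theory of an orbifold. Also, \eqref{eq:claim} shows that the long exact sequence of every pair $(M_R,M_r)$ breaks into short exact sequences, although we never study the critical points of $\|\mu\|^2$. The argument of \cite{HL} goes further in one respect: it identifies the graded pieces of $K_G^*(M)$ with the equivariant $K$-theory of those critical sets. Surjectivity does not require this identification.
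\end{remark}

\begin{thebibliography}{Kir84b}

\bibitem[Ati68]{Ati68} M.~F. Atiyah, Bott periodicity and the index of elliptic operators, \emph{Quart. J. Math. Oxford (2)} 19 (1968), 113--140.

\bibitem[AB83]{AB83} M.~F. Atiyah and R.~Bott, The Yang-Mills equations over Riemann surfaces, \emph{Philos. Trans. Roy. Soc. London Ser. A} 308 (1983), 523--615.

\bibitem[BL]{BL} T.~Baird and Y.~Lin, Topology of generalized complex quotients, arXiv:0802.1341.

\bibitem[Gol02]{Gol02} R.~F. Goldin, An effective algorithm for the cohomology ring of symplectic reductions, \emph{Geom. Funct. Anal.} 12 (2002), 567--583.

\bibitem[HL]{HL} M.~Harada and G.~D. Landweber, Surjectivity for Hamiltonian $G$-spaces in $K$-theory, arXiv:math/0503609.

\bibitem[HK]{HK} T.~Holm and Y.~Karshon, The Morse-Bott-Kirwan condition is local, arXiv:1407.3526.

\bibitem[Kir84]{Kir84} F.~C. Kirwan, \emph{Cohomology of Quotients in Symplectic and Algebraic Geometry}, Mathematical Notes 31, Princeton University Press, 1984.

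\bibitem[Kir84b]{Kir84b} F.~C. Kirwan, Convexity properties of the moment mapping, III, \emph{Invent. Math.} 77 (1984), 547--552.

\bibitem[Ler05]{Ler05} E.~Lerman, Gradient flow of the norm squared of a moment map, \emph{Enseign. Math.} 51 (2005), 117--127.

\bibitem[MS99]{MS99} E.~Meinrenken and R.~Sjamaar, Singular reduction and quantization, \emph{Topology} 38 (1999), 699--762.

\bibitem[Mil62]{Mil62} J.~Milnor, On axiomatic homology theory, \emph{Pacific J. Math.} 12 (1962), 337--341.

\bibitem[Par99]{Par99} P.-E. Paradan, Formules de localisation en cohomologie \'equivariante, \emph{Compositio Math.} 117 (1999), 243--293.

\bibitem[Par00]{Par00} P.-E. Paradan, The moment map and equivariant cohomology with generalized coefficients, \emph{Topology} 39 (2000), 401--444.

\bibitem[PT]{PT} D.~Pomerleano and C.~Teleman, Integral Kirwan surjectivity, arXiv:2410.06197.

\bibitem[Seg68]{Seg68} G.~Segal, Equivariant $K$-theory, \emph{Publ. Math. IH\'ES} 34 (1968), 129--151.

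\bibitem[VV03]{VV03} G.~Vezzosi and A.~Vistoli, Higher algebraic $K$-theory for actions of diagonalizable groups, \emph{Invent. Math.} 153 (2003), 1--44.

\bibitem[Was69]{Was69} A.~G. Wasserman, Equivariant differential topology, \emph{Topology} 8 (1969), 127--150.

\bibitem[Woo05]{Woo05} C.~T. Woodward, Localization for the norm-square of the moment map and the two-dimensional Yang-Mills integral, \emph{J. Symplectic Geom.} 3 (2005), 17--54.

\end{thebibliography}

\end{document}
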